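# The isometry groups of Wasserstein spaces over Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the isometry group of the Wasserstein space $\mathcal W_p(G,d)$ for every Carnot group $G$ of dimension at least two, every homogeneous distance $d$, and every $1\le p<\infty$. Every isometry is induced by an isometry of $G$, unless $p=2$ and $(G,d)$ splits off a Euclidean factor. In that case the only additional isometries come from rotations of that factor about the barycentre. No smoothness or strict convexity of $d$ is assumed. For $p=1$ we prove more: rigidity holds over every proper geodesic space without cut points.

## 1. Introduction

For a complete separable metric space $X$, let $\mathcal W_p(X)$ be the space of Borel probability measures with finite $p$-th moment, with the $p$-Wasserstein distance $W$. Isometries are surjective by definition. The space $\mathcal W_p(X)$ is *rigid* if each of its isometries is the push-forward $\psi_\#$ by an isometry $\psi$ of $X$.

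A *Carnot group* is a nontrivial simply connected Lie group $G$ with a stratified Lie algebra $V_1\oplus\dots\oplus V_s$. A *homogeneous distance* on $G$ is a left-invariant distance that induces the manifold topology and is multiplied by $\lambda$ under the dilation $D_\lambda$. Examples are the Korányi distance on the Heisenberg group $\mathbb H^n$, all sub-Riemannian and sub-Finsler Carnot–Carathéodory distances, and all norms on $\mathbb R^n$.

### Previous results

- Balogh, Titkos and Virosztek [BTV1] proved that $\mathcal W_p(\mathbb H^n)$ is rigid for the Korányi distance and $p>1$. They also proved that $\mathbb R^k$ embeds isometrically in this space exactly when $k\le n$.
- In [BTV2] they proved rigidity for $p=1$ over Carnot groups with a horizontally strictly convex norm. As they point out, this hypothesis excludes the Carnot–Carathéodory distances of non-abelian groups.
- Kloeckner [K] computed the isometry group of $\mathcal W_2$ over Euclidean spaces, where rigidity fails. Gehér, Titkos and Virosztek [GTV1, GTV2] proved rigidity over Hilbert spaces for $p\ne2$. These results settle the case $G=\mathbb R$.
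- For other norms on $\mathbb R^n$, rigidity is known for strictly convex $C^2$ norms when $p\neq2$, and for $\ell^q$ norms with $q>2$ when $p=2$ [BSTV]. It is also known for the maximum norm on the plane [BKTV].
- Che, Galaz-García, Kerin and Santos-Rodríguez [CGKS] showed that a Euclidean factor destroys rigidity when $p=2$. Lenze [L] determined the isometry group of $\mathcal W_2(M)$ for all complete connected Riemannian manifolds $M$.

To my knowledge, rigidity for the Carnot–Carathéodory distance was open even on $\mathbb H^1$, for every $p\ge1$.

### New results

Lemma 2.2 gives a canonical decomposition $G=E\times H$, where $E$ is a Euclidean space, possibly zero, and
$$d\big((z,h),(z',h')\big)^2=|z-z'|^2+d(h,h')^2 .$$
For $\mu\in\mathcal W_2(G)$, let $\bar z_\mu$ be the mean of its $E$-marginal. For an orthogonal map $O\in \mathrm O(E)$ put
$$R_O(\mu)=\big((z,h)\mapsto(\bar z_\mu+O(z-\bar z_\mu),\,h)\big)_\#\mu .$$

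**Theorem A.** *Let $G$ be a Carnot group of dimension at least $2$, let $d$ be any homogeneous distance on $G$, and let $1\le p<\infty$.*

1. *If $p\ne2$, then $\mathcal W_p(G,d)$ is rigid.*
2. *The isometries of $\mathcal W_2(G,d)$ are exactly the maps $\psi_\#\circ R_O$, with $\psi\in\operatorname{Isom}(G,d)$ and $O\in\mathrm O(E)$ uniquely determined. Thus*
$$\operatorname{Isom}\mathcal W_2(G,d)\cong \mathrm O(E)\rtimes\operatorname{Isom}(G,d).$$
*This space is rigid if and only if $(G,d)$ is not isometric to the $\ell^2$-product of $\mathbb R$ and a metric space.*
3. *If $(G',d')$ is another Carnot group with a homogeneous distance, then $\mathcal W_p(G,d)$ and $\mathcal W_p(G',d')$ are isometric if and only if $(G,d)$ and $(G',d')$ are.*

The factor $E$ consists of central vectors of $V_1$. In particular, **$\mathcal W_p(\mathbb H^n,d)$ is rigid for every homogeneous distance $d$ and every $1\le p<\infty$.** The abelian case of Theorem A settles the problem for all finite-dimensional normed spaces.

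The case $p=1$ follows from a theorem that needs no group structure.

**Theorem B.** *Let $X$ be a proper metric space. Suppose that $X\setminus\{y\}$ is path-connected for every $y$, and that interior points of geodesic segments are dense in $X$. Let $Y$ be any complete separable metric space. Then every isometry $\mathcal W_1(X)\to\mathcal W_1(Y)$ is the push-forward by an isometry $X\to Y$.*

This covers all proper geodesic spaces without cut points, and hence all complete connected Riemannian and sub-Riemannian manifolds of dimension at least two. The connectivity hypothesis cannot be omitted, because $\mathcal W_1([0,1])$ is not rigid [GTV1].

We also extend the embedding theorem of [BTV1]. Call $d$ *non-branching* if for each $x$ there is at most one $y$ with $d(x,0)=d(0,y)=\frac12d(x,y)$. Horizontally strictly convex norms, such as the Korányi norm, have this property. So do sub-Riemannian distances in step two, since their geodesics are normal and hence real-analytic [ABB].

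**Theorem C.** *Let $1<p<\infty$ and let $d$ be a non-branching homogeneous distance on a Carnot group $G$. A finite-dimensional normed space embeds isometrically in $\mathcal W_p(G,d)$ if and only if it embeds isometrically in $(G,d)$.*

### Methods

For $p>1$ we first recognise the number of atoms of a measure metrically, and then lift an isometry to $G^k$. Lenze [L] follows this outline for $p=2$ on Riemannian manifolds, using Hilbert tangent cones, Riemannian orbifolds and the de Rham decomposition. Those tools are not available here, and $(G,d)$ need not even be geodesic. We use compactness properties of approximate midpoints instead, together with the theorem of Le Donne and Ottazzi [LO]. The maps $R_O$ are those of [K, CGKS].

For $p=1$ we argue in the spirit of the Mazur–Ulam theorem, by characterising sufficiently many linear midpoints metrically.

Standard facts about optimal transport are used as in [V].

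## 2. Preliminaries

We identify $G$ with its Lie algebra by the exponential map. We write $x\cdot y$ for the product and $x+y$ for the vector sum. Thus $x^{-1}=-x$, the product is polynomial, and continuous homomorphisms are linear. A homomorphism is *graded* if it preserves the layers. A map is *group-affine* if it is a graded automorphism followed by a left translation.

Let $\pi:G\to V_1$ be the projection, which is a homomorphism. Put $N(x)=d(0,x)$, and write $|v|=N(v)$ for $v\in V_1$. Since $D_{1/n}(x^n)\to\pi x$ and $N(D_{1/n}(x^n))\le N(x)$, we have $|\pi x|\le N(x)$. Hence $|v+w|\le N(v\cdot w)\le|v|+|w|$, and $|\cdot|$ is a norm on $V_1$.

Any two homogeneous distances are bi-Lipschitz equivalent. Comparison with a sub-Riemannian distance shows that any two points $x,y$ are joined by a Lipschitz curve of length at most a constant times $d(x,y)$.

### Local isometries

We use two published theorems about Carnot groups with sub-Riemannian distances.

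- **Pansu [P].** Let $A$ be a Lipschitz map from an open subset of such a group into another. For almost every $x$, the maps $y\mapsto D_{1/t}\big(A(x)^{-1}\cdot A(x\cdot D_ty)\big)$ converge, as $t\downarrow0$, to a graded homomorphism.
- **Le Donne–Ottazzi [LO].** An isometry between connected open subsets of such groups is the restriction of a Lie group isomorphism composed with a left translation.

The isomorphism in the second statement is Lipschitz near $0$. It therefore preserves $V_1$, and so it is graded.

**Lemma 2.1.** *Let $d_1,d_2$ be homogeneous distances on a Carnot group, and let $A:(\Omega_1,d_1)\to(\Omega_2,d_2)$ be an isometry between open sets. Then $A$ agrees with a group-affine map near each point.*

*Proof.* Give $V_1$ the Euclidean norm whose unit ball is the John ellipsoid of the norm induced by $d_i$. Let $\hat d_i$ be the resulting sub-Riemannian distance. Then $A$ is bi-Lipschitz from $\hat d_1$ to $\hat d_2$.

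Wherever the Pansu differential $L$ exists, it satisfies $d_2(0,Ly)=d_1(0,y)$. So $L|_{V_1}$ is a linear isometry between the two norms, and it maps the first John ellipsoid onto the second.

Thus the horizontal differential of $\pi\circ A$ has Euclidean operator norm $1$ almost everywhere. By mollification, $\pi\circ A$ is locally $1$-Lipschitz from $\hat d_1$ to the second Euclidean norm. The $\hat d_2$-length of a Lipschitz curve is the Euclidean length of its projection, so $A$ does not increase sub-Riemannian lengths. The same holds for $A^{-1}$. Hence $A$ is a sub-Riemannian isometry between small balls, and [LO] applies. ∎

### The Euclidean factor

Let $Z$ be the intersection of $V_1$ with the centre. Put $f=N^p$ and
$$E_p=\{z\in Z:\ x\mapsto f(x+z)-f(x)\text{ is an affine function of }\pi x\}.$$

**Lemma 2.2.** *If $p\neq2$, then $E_p=\{0\}$. The set $E:=E_2$ is a linear subspace on which $|\cdot|$ is Euclidean. There is a graded ideal $H$ with $G=E\oplus H$ and*
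$$N(z+h)^2=|z|^2+N(h)^2\qquad(z\in E,\ h\in H).\tag{1}$$

*Proof.* If $0\ne z\in E_p$, the sequence $f(jz)=|j|^p|z|^p$, $j\in\mathbb Z$, has constant second difference. Comparing $j=0$ and $j=1$ gives $2=2^p-2$, so $p=2$.

Now let $p=2$. The set $E$ is an additive subgroup invariant under dilations, so it is a subspace. For $z\in E$ write
$$f(x+z)=f(x)+2\beta(\pi x,z)+f(z),$$
with $\beta$ linear in its first variable. Expanding $f(x+z+z')$ in two ways shows that $\beta$ is additive in its second variable. Being continuous, it is bilinear.

On $E\times E$ the form $\beta$ is symmetric, and $f(2z)=4f(z)$ gives $\beta(z,z)=|z|^2$. So $H=\{x:\beta(\pi x,z)=0\text{ for all }z\in E\}$ is a complement of $E$ that contains $V_2\oplus\dots\oplus V_s$ and satisfies (1). ∎

Since $E$ is central, this is the metric splitting stated in the introduction. For a sub-Riemannian distance, $E=Z$.

### Separated clusters

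**Lemma 2.3.** *Let $S_1,\dots,S_k$ be Borel sets with diameters at most $\eta>0$ and mutual distances at least $\eta$. Let $\alpha_i,\beta_i$ be probability measures on $S_i$, and let $m_i>0$ sum to $1$. Then*
$$W\Big(\sum m_i\alpha_i,\sum m_i\beta_i\Big)^p=\sum m_iW(\alpha_i,\beta_i)^p .$$

*Proof.* The inequality $\le$ holds without any separation. In any coupling, the mass leaving $S_i$ equals the mass entering $S_i$. Coupling these two parts to each other inside $S_i$, for each $i$, does not increase the cost. This gives $\ge$. ∎

## 3. Counting atoms

In Sections 3 and 4 we assume $1<p<\infty$.

For a point $\mu$ of a metric space with distance $W$, and for $r>0$ and $\varepsilon\ge0$, define
$$M(\mu,r,\varepsilon)=\{\nu:\ \exists\,\nu'\text{ with }W(\mu,\nu)\le r,\ W(\mu,\nu')\le r,\ W(\nu,\nu')\ge(2-\varepsilon)r\}.$$
Call $\mu$ *tame* if there are $\varepsilon>0$ and $n\in\mathbb N$ such that none of the sets $M(\mu,r,\varepsilon)$, $r>0$, contains $n$ points at mutual distances at least $r/2$. Isometries preserve tameness.

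Let $Q\subset\mathcal W_p(G)$ be the compact set of probability measures on $\{N\le2\}$. Give $Q^k$ the distance $\rho(\kappa,\kappa')=(\sum W(\kappa_i,\kappa_i')^p)^{1/p}$ and the base point $o=(\delta_0,\dots,\delta_0)$.

For $\mu=\sum_{i=1}^km_i\delta_{a_i}$, with distinct $a_i$ and positive $m_i$, define $J_r:Q^k\to\mathcal W_p(G)$ by
$$J_r(\kappa)=\sum_i m_i\,\big(x\mapsto a_i\cdot D_{rm_i^{-1/p}}x\big)_\#\kappa_i .$$
Then $J_r(o)=\mu$ and
$$W(J_r\kappa,J_r\kappa')\le r\rho(\kappa,\kappa').\tag{2}$$
By Lemma 2.3, equality holds on all of $Q^k$ when $r$ is small.

**Lemma 3.1.** *For every $\theta>0$ there is $\varepsilon>0$ such that, for all $\mu$ as above and all $r>0$, each $\nu\in M(\mu,r,\varepsilon)$ lies within $\theta r$ of $J_r(Q^k)$. In particular, $M(\mu,r,0)\subset J_r(Q^k)$.*

*Proof.* Let $\nu'$ be as in the definition of $M$. Choose random points $X,Y,Y'$ with laws $\mu,\nu,\nu'$ such that $(X,Y)$ and $(X,Y')$ are optimal couplings and $Y,Y'$ are conditionally independent given $X$. Put $R=d(X,Y)/r$ and $R'=d(X,Y')/r$. Then
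$$\|R\|_p\le1,\qquad\|R'\|_p\le1,\qquad\|R+R'\|_p\ge2-\varepsilon .$$
By uniform convexity of $L^p$, we can choose $\varepsilon=\varepsilon(p,\theta)$ so that these inequalities force $\|R-R'\|_p\le\theta/2$.

Let $h(X)=\mathbb E[R'\mid X]=\mathbb E[R'\mid X,Y]$. Conditioning on $(X,Y)$ gives $\|R-h(X)\|_p\le\theta/2$. Also $\|h(X)\|_p\le1$, so $h(a_i)\le m_i^{-1/p}$.

On the event $X=a_i$, put $\tilde Y=Y$ if $R\le2m_i^{-1/p}$, and $\tilde Y=X$ otherwise. The law of $\tilde Y$ belongs to $J_r(Q^k)$. Where $\tilde Y\ne Y$ we have $R>2h(X)$, and hence $d(Y,\tilde Y)=rR\le2r(R-h(X))$. Therefore $\|d(Y,\tilde Y)\|_p\le\theta r$.

The last assertion follows because $J_r(Q^k)$ is closed. ∎

**Proposition 3.2.** *A measure $\mu\in\mathcal W_p(G)$ is tame if and only if its support is finite.*

*Proof.* Suppose the support is finite. Apply Lemma 3.1 with $\theta=1/8$, and cover $Q^k$ by finitely many sets of diameter less than $1/4$, say $n-1$ of them. By (2), among any $n$ points of $M(\mu,r,\varepsilon)$ there are two at distance less than $r/8+r/4+r/8=r/2$. So $\mu$ is tame.

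Suppose the support is infinite, and fix $n$ and $\varepsilon>0$. Let $q$ be the conjugate exponent of $p$. For a smooth function $\varphi$, define $\partial\varphi(x)\in V_1^*$ by $\partial\varphi(x)v=\frac d{dt}\big|_{t=0}\varphi(x\cdot tv)$.

Near $n$ distinct points of the support, choose $\varphi_1,\dots,\varphi_n\in C_c^\infty(G)$ with disjoint supports such that the dual norms $g_i(x)=|\partial\varphi_i(x)|_*$ satisfy $\|g_i\|_{L^q(\mu)}=1$. Choose bounded Borel maps $v_i:G\to V_1$ with
$$|v_i|=g_i^{q-1},\qquad(\partial\varphi_i)v_i=g_i^q .$$
Put $\nu_i^t=(x\mapsto x\cdot tv_i(x))_\#\mu$ for $t\in\mathbb R$. Then $W(\mu,\nu_i^t)\le|t|$. Since the supports are disjoint,
$$\int\varphi_i\,d(\nu_j^t-\mu)=t\,\mathbf 1_{i=j}+o(t).\tag{3}$$

For $N(z)\le1$, the Euclidean sizes of $z$ and $z-\pi z$ are $O(N(z))$ and $O(N(z)^2)$ respectively. Apply Taylor's formula to $z\mapsto\varphi_i(x\cdot z)$ in this range, and use boundedness of $\varphi_i$ outside it. With $a=\min(p,2)>1$, we get a constant $c$ such that
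$$\varphi_i(y)-\varphi_i(x)\le g_i(x)\,d(x,y)+c\,d(x,y)^a\qquad(x,y\in G).$$

Let $\alpha_r,\beta_r$ be measures within distance $r$ of $\mu$. Integrating over an optimal coupling and using Hölder's inequality gives
$$\int\varphi_i\,d(\alpha_r-\beta_r)\le\|g_i\|_{L^q(\beta_r)}W(\alpha_r,\beta_r)+c(2r)^a\le W(\alpha_r,\beta_r)+o(r).\tag{4}$$
Here $\|g_i\|_{L^q(\beta_r)}\to1$ as $r\to0$, because $g_i$ is bounded and continuous.

By (3) and (4),
$$W(\nu_i^r,\nu_i^{-r})\ge2r-o(r),\qquad W(\nu_i^r,\nu_j^r)\ge r-o(r)\quad(i\ne j).$$
For small $r$, the measures $\nu_1^r,\dots,\nu_n^r$ therefore lie in $M(\mu,r,\varepsilon)$ and have mutual distances at least $r/2$. So $\mu$ is not tame. ∎

**Proposition 3.3.** *Let $G,G'$ be Carnot groups with homogeneous distances. Every isometry $\Phi:\mathcal W_p(G)\to\mathcal W_p(G')$ maps the Dirac masses onto the Dirac masses. Every isometry of $\mathcal W_p(G)$ onto itself preserves, for each $k$, the set of measures whose support has exactly $k$ points.*

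*Proof.* Let $\Sigma_k(G)$ be the set $M(o,1,0)$ computed in $Q^k$. It is compact.

Let $\mu$ have exactly $k$ support points. In the definition of $M(\mu,r,0)$, the partner $\nu'$ also belongs to $M(\mu,r,0)$. So Lemma 3.1 and equality in (2) show that $M(\mu,r,0)=J_r(\Sigma_k(G))$ for small $r$. Thus $(M(\mu,r,0),W/r)$ is isometric to $\Sigma_k(G)$, whatever the weights of $\mu$ are.

For $k\le l$, appending copies of $\delta_0$ embeds $\Sigma_k(G)$ isometrically in $\Sigma_l(G)$. If $k<l$, the image omits the point $(\delta_0,\dots,\delta_0,\delta_v)$, where $v\in V_1$ and $|v|=1$. An isometric embedding of a compact metric space into itself is surjective. Hence the spaces $\Sigma_k(G)$, $k\geq1$, are pairwise non-isometric. With Proposition 3.2, this proves the second assertion.

For the first, let $\Phi(\delta_x)$ have $k$ support points and let $\Phi^{-1}(\delta_y)$ have $l$. Both numbers are finite by Proposition 3.2. We obtain isometric embeddings
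$$\Sigma_1(G)\hookrightarrow\Sigma_l(G)\cong\Sigma_1(G')\hookrightarrow\Sigma_k(G')\cong\Sigma_1(G).$$
Their composition is surjective, which forces $k=l=1$. ∎

## 4. Proof of Theorem A for $p>1$

The map $x\mapsto\delta_x$ is an isometric embedding, so Proposition 3.3 proves part 3. It also shows that every isometry of $\mathcal W_p(G)$ is uniquely of the form $\psi_\#\circ\Phi$, where $\psi\in\operatorname{Isom}(G,d)$ and $\Phi$ fixes every Dirac mass. We fix such a $\Phi$ and determine it.

For a vector $m$ of $k$ positive weights with sum $1$, and for $x,y\in G^k$, put
$$q_m(x)=\sum m_i\delta_{x_i},\qquad d_m(x,y)=\Big(\sum m_id(x_i,y_i)^p\Big)^{1/p}.$$
Then $d_m$ is a homogeneous distance on the Carnot group $G^k$, and $q_m$ is $1$-Lipschitz.

Let $\Omega_k\subset G^k$ be the set of tuples with distinct entries. It is the complement of finitely many linear subspaces of codimension $\dim G\ge2$, so it is open, dense and connected. By Lemma 2.3, $q_m$ is an isometric embedding near each point of $\Omega_k$. The symmetric group $\mathfrak S_k$ acts on tuples and on weight vectors.

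We shall use the following uniqueness property.

**(U)** *Let $A:G^k\to G^k$ be group-affine and let $\tilde A:G^k\to G^k$ be polynomial. If $q_mA=q_{\tilde m}\tilde A$ on a nonempty open set, then $\tilde A=\sigma A$ and $\tilde m=\sigma m$ for some $\sigma\in\mathfrak S_k$.*

To see this, shrink the open set so that $A$ maps it into $\Omega_k$. It is then covered by the finitely many closed sets $\{\tilde A=\sigma A\}$ with $\sigma m=\tilde m$. One of these has an interior point, and polynomial maps that agree on an open set are equal.

### Step 1: local lifts

Let $x\in\Omega_k$. By Proposition 3.3, $\Phi q_m(x)=q_{m'}(x')$ for some weights $m'$ and some $x'\in\Omega_k$. We claim that $\Phi q_m=q_{m'}A$ near $x$ for a group-affine map $A$.

Choose balls $U_i$ of radius $\eta$ about the points $x_i'$, at mutual distances at least $2\eta$. Suppose that $\nu$ has exactly $k$ support points and $W(\nu,q_{m'}(x'))^p<\eta^p\min_i m_i'$. Then $\nu$ gives positive mass to every $U_i$, so it has exactly one atom in each. Any two such measures satisfy
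$$(2\eta)^p\,|\nu(U_i)-\tilde\nu(U_i)|\le W(\nu,\tilde\nu)^p .$$
Along a Lipschitz curve of such measures, the mass of $U_i$ is therefore Hölder continuous with exponent $p>1$. Hence it is constant.

Every $y$ close to $x$ is joined to $x$ by a short Lipschitz curve in $\Omega_k$. Applying $\Phi q_m$ to this curve shows that $\Phi q_m(y)=q_{m'}(Ay)$ for a unique point $Ay\in\prod U_i$. By Lemma 2.3, $A$ preserves distances from $d_m$ to $d_{m'}$ near $x$.

The same argument for $\Phi^{-1}$ shows that $A$ maps a small ball about $x$ onto the ball of the same radius about $x'$. Lemma 2.1 now proves the claim.

### Step 2: global lifts

Fix one pair $(A,m')$ given by Step 1, with $A$ group-affine on all of $G^k$. The set of points of $\Omega_k$ near which $\Phi q_m=q_{m'}A$ is nonempty and open.

This set is also closed in $\Omega_k$. At a point of its closure, Step 1 supplies a pair $(\tilde A,\tilde m)$ with $q_{\tilde m}\tilde A=q_{m'}A$ on a nonempty open set. By (U), the two maps agree everywhere.

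Connectedness and density of $\Omega_k$ give $\Phi q_m=q_{m'}A$ on $G^k$. Since $\Phi$ fixes the Dirac masses, $A$ fixes the diagonal pointwise. In particular $A(0)=0$, so $A$ is a graded automorphism.

### Step 3: the form of the lift

Take $k\ge7$ and $m=(1/k,\dots,1/k)$. For $\sigma\in\mathfrak S_k$ we have $q_m\sigma=q_m$, and hence $q_{m'}A\sigma=q_{m'}A$. By (U), $A\sigma A^{-1}$ is a permutation that fixes $m'$.

Thus $\sigma\mapsto A\sigma A^{-1}$ is an automorphism of $\mathfrak S_k$. It follows that every permutation fixes $m'$, so $m'=m$. Since $k\ge7$, this automorphism is inner. After composing $A$ with a permutation, we may assume that $A$ commutes with $\mathfrak S_k$.

The diagonal blocks of the linear map $A$ are then all equal, and so are its off-diagonal blocks. Since $A$ fixes the diagonal,
$$(Ax)_i=Bx_i+C\bar x,\qquad\bar x=\frac1k\sum_j x_j,\qquad B+C=I.\tag{5}$$
Here $B$ and $C$ are linear and preserve the layers. The map $B$ is invertible, because $(Ax)_1-(Ax)_2=B(x_1-x_2)$ and $A$ is onto.

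The elements $(u,0,0,\dots)$ and $(0,w,0,\dots)$ commute, and so do their images under $A$. The third and second coordinates of the bracket of the images give
$$[Cu,Cw]=0,\qquad[Cu,\,Bw+Cw/k]=0 .$$
Hence $[Cu,Bw]=0$ for all $u,w$, and $C$ takes values in the centre.

The block $C/k$ of $A$ is a Lie algebra homomorphism with abelian image, so it vanishes on $V_2\oplus\dots\oplus V_s$. Therefore $C=C\pi$ and $C(G)\subset Z$.

The maps $B$ and $C$ do not depend on $k$. Indeed, by repeating each entry $l$ times, we see that the pair obtained for $kl$ also defines, through (5), a lift of $\Phi$ on $G^k$. By (U), this lift differs from $A$ by a permutation. That permutation commutes with all of $\mathfrak S_k$, so it is trivial. Thus the pairs for $k$, $kl$ and $l$ coincide whenever $k,l\geq7$.

Call a measure *rational* if it has finite support and rational weights, and put $b(\mu)=\int\pi\,d\mu$. We have proved that
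$$\Phi(\mu)=\big(x\mapsto Bx+Cb(\mu)\big)_\#\mu\qquad\text{for all rational }\mu.\tag{6}$$

### Step 4: identification of $B$

Let $f=N^p$. Since $W(\Phi\mu,\delta_0)=W(\mu,\delta_0)$, formula (6) gives
$$\int f\big(Bx+Cb(\mu)\big)\,d\mu(x)=\int f\,d\mu\qquad\text{for all rational }\mu.\tag{7}$$
The function $f$ is even. Taking $\mu=\frac12(\delta_x+\delta_{-x})$ therefore yields $f\circ B=f$.

Fix $u\in V_1$ and put $g(x)=f(Bx+Cu)-f(Bx)$. By (7), $\int g\,d\mu=0$ for every rational $\mu$ with $b(\mu)=u$. We apply this to two families of measures.

- The measure $\frac12(\delta_x+\delta_{2u-\pi x})$ gives $g(x)=-g(2u-\pi x)$. So $g(x)$ depends only on $\pi x$, and the function $\ell(v)=g(u+v)$ on $V_1$ is odd.
- The measure $\frac13(\delta_{u+v}+\delta_{u+w}+\delta_{u-v-w})$, for $v,w\in V_1$, gives $\ell(v)+\ell(w)=\ell(v+w)$.

As $\ell$ is continuous, it is linear, and $g(x)=\ell(\pi x-u)$. Since $B$ is invertible and commutes with $\pi$, this says that $Cu\in E_p$. Thus $C(G)\subset E_p$.

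If $p\ne2$, Lemma 2.2 gives $C=0$ and $B=I$. Rational measures are dense, so $\Phi$ is the identity. This proves part 1 for $p>1$.

Let $p=2$. For $h\in H$, formula (1) gives
$$f(h)=f(Bh)=f(h-Ch)=f(h)+|Ch|^2,$$
so $B$ is the identity on $H$. Also $B=I-C$ maps $E$ into $E$ and preserves its norm, so $O=B|_E$ is orthogonal. By (6) and density, $\Phi=R_O$.

### Step 5: the converse for $p=2$

The cost of a coupling $\Pi$ of two measures $\mu,\nu$ on $E\times H$ is
$$|\bar z_\mu-\bar z_\nu|^2+\int\Big(\big|(z-\bar z_\mu)-(z'-\bar z_\nu)\big|^2+d(h,h')^2\Big)\,d\Pi .$$
Applying $O$ about the two means is a bijection on couplings that preserves this cost. So each $R_O$ is an isometry that fixes the Dirac masses.

The homomorphism $O\mapsto R_O$ is injective, as one sees on the measures $\frac23\delta_z+\frac13\delta_{-2z}$ with $z\in E$. Its image is the kernel of the restriction of isometries to Dirac masses. This gives the semidirect product.

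If $E\ne0$, then $(G,d)$ splits off a line. Conversely, suppose $(G,d)$ is isometric to an $\ell^2$-product $\mathbb R\times Y$. The same cost computation shows that reflecting the first coordinate about its mean is a nontrivial isometry that fixes the Dirac masses. By Step 4, $E\ne0$. This completes part 2. ∎

## 5. The case $p=1$

We prove Theorem B. A Carnot group of dimension at least two satisfies its hypotheses: it is proper, it is homeomorphic to a vector space, and every point lies on a geodesic line $t\mapsto x\cdot tv$ with $v\in V_1$. So Theorem B also completes the proof of Theorem A.

Call $\xi$ a *convex midpoint* of $\alpha,\beta\in\mathcal W_1(X)$ if
$$W(\xi,\eta)\le\tfrac12W(\alpha,\eta)+\tfrac12W(\beta,\eta)\qquad\text{for all }\eta\in\mathcal W_1(X).$$
This notion is preserved by isometries, and $\frac12(\alpha+\beta)$ is always a convex midpoint. We show that it is the only one for sufficiently many pairs.

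Write $[u,v]=\{x:d(u,x)+d(x,v)=d(u,v)\}$. Let $T\subset X$ be finite and nonempty. A *frame over $T$* is a finite set $S\supset T$ together with a $1$-Lipschitz function $f:S\to\mathbb R$, such that the graph on $S$ whose edges are the pairs with $|f(u)-f(v)|=d(u,v)$ is connected. Its *trace* is the compact set
$$P(S,f)=\bigcup\big\{[u,v]:\ u,v\in S,\ f(u)-f(v)=d(u,v)\big\},$$
where $u=v$ is allowed.

**Lemma 5.1.** *Let $(S,f)$ be a frame over $T$. Let $\tau$ be a signed measure on $T$ of total mass zero, and let $\mu\in\mathcal W_1(X)$ have an atom at every point of $S$. For all sufficiently small $t>0$, every convex midpoint $\xi$ of $\mu-t\tau$ and $\mu+t\tau$ has the following properties:*

(a) *$\int F\,d(\xi-\mu)=0$ for every $1$-Lipschitz extension $F:X\to\mathbb R$ of $f$;*

(b) *$\xi-\mu$ is supported in $P(S,f)$.*

*Proof.* (a) Choose a spanning tree of the graph, and orient its edges $e$ so that $f(u_e)-f(v_e)=d(u_e,v_e)$. The measures $\sigma_e=\delta_{u_e}-\delta_{v_e}$ span the signed measures on $S$ of mass zero. Write $\tau=\sum\tau_e\sigma_e$.

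Fix $c>0$ so small that $\eta=\mu-c\sum\sigma_e$ is a probability measure. For small $t$, the measures $\mu\pm t\tau$ are probability measures, and
$$\mu\pm t\tau-\eta=\sum_e(c\pm t\tau_e)\sigma_e$$
has nonnegative coefficients. Kantorovich–Rubinstein duality gives $W(\mu\pm t\tau,\eta)\le\sum(c\pm t\tau_e)d(u_e,v_e)$. Hence
$$\int F\,d(\xi-\eta)\le W(\xi,\eta)\le c\sum_e d(u_e,v_e)=\int F\,d(\mu-\eta).$$
So $\int F\,d(\xi-\mu)\le0$. The frame $(S,-f)$ gives the opposite inequality.

(b) The largest and smallest $1$-Lipschitz extensions of $f$ are
$$F^+(x)=\min_{v\in S}\big(f(v)+d(x,v)\big),\qquad F^-(x)=\max_{u\in S}\big(f(u)-d(u,x)\big).$$
If $y\notin P(S,f)$, then $F^-(y)<F^+(y)$. So there are $a\in\mathbb R$, $\theta>0$ and an open neighbourhood $U$ of $y$ on which $F^-+\theta<a<F^+-\theta$.

Let $\varphi$ be $1$-Lipschitz and supported in $U$, with $|\varphi|\le\theta$. The function
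$$F_\varphi=\max\big(F^-,\min(F^+,a+\varphi)\big)$$
is a $1$-Lipschitz extension of $f$, and $F_\varphi-F_0=\varphi$. By (a), $\int\varphi\,d(\xi-\mu)=0$. Hence $\xi-\mu$ vanishes on $U$. ∎

**Lemma 5.2.** *Let $K\supset T$ be compact and connected, and let $\varepsilon>0$. There is a frame over $T$ whose trace is a union of intervals $[u,v]$ with $u,v\in K$ and $d(u,v)\le2\varepsilon$.*

*Proof.* Start with $S'=\{s_0\}\subset K$ and $f(s_0)=0$. Suppose some point of $K$ has distance at least $\varepsilon$ from $S'$. By connectedness, some $x\in K$ has distance exactly $\varepsilon$ from $S'$. Choose $s\in S'$ with $d(x,s)=\varepsilon$, add $x$ to $S'$, and set $f(x)=\varepsilon-f(s)$. By compactness, this process stops after finitely many steps.

The set $S'$ is $\varepsilon$-separated and $f$ takes values in $\{0,\varepsilon\}$, so $f$ is $1$-Lipschitz. The associated graph is connected by construction.

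Extend $f$ to $S=S'\cup T$ by $f(x)=\min_{s\in S'}(f(s)+d(x,s))$. The extension is $1$-Lipschitz, and each new point is adjacent to a minimiser, so $(S,f)$ is a frame. Since $0\le f\le2\varepsilon$, every edge has length at most $2\varepsilon$. ∎

Let $X^\circ$ be the set of interior points of geodesic segments.

**Proposition 5.3.** *For every finite nonempty $T\subset X^\circ$ there is a finite set $S^*\supset T$ with the following property. If $\mu\in\mathcal W_1(X)$ has an atom at every point of $S^*$, and $\tau$ is a signed measure on $T$ of mass zero, then $\mu$ is the only convex midpoint of $\mu-t\tau$ and $\mu+t\tau$ for all sufficiently small $t>0$.*

*Proof.* We first show that each $y\in X$ has a neighbourhood $U_y$, and one or two frames over $T$, such that the intersection of $U_y$ with all their traces is contained in $T$.

*Case $y\notin T$.* Join the points of $T$ by paths in $X\setminus\{y\}$ to form a compact connected set $K$. Apply Lemma 5.2 with $2\varepsilon<\operatorname{dist}(y,K)$. The trace is closed and omits $y$, so we take $U_y$ to be its complement.

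*Case $y\in T$.* Choose a unit-speed geodesic $\gamma:[-c,c]\to X$ with $\gamma(0)=y$. Choose a compact connected set $K_0\subset X\setminus\{y\}$ that contains $T\setminus\{y\}$ and both points $\gamma(\pm c)$. Take $4\varepsilon<\operatorname{dist}(y,K_0)$, and apply Lemma 5.2 to
$$K_+=K_0\cup\gamma([0,c]),\qquad K_-=K_0\cup\gamma([-c,0]).$$
Call the traces $P_+$ and $P_-$, and let $U_y$ be the open ball of radius $\varepsilon$ about $y$.

Let $x\in U_y\cap P_+$. Then $x\in[u,v]$ for some $u,v\in K_+$ within $3\varepsilon$ of $y$. These points lie on $\gamma([0,c])$, so $x\in[y,\gamma(c)]$. If also $x\in P_-$, then likewise $x\in[y,\gamma(-c)]$, and
$$2c\le d(\gamma(-c),x)+d(x,\gamma(c))=2c-2d(x,y).$$
Thus $U_y\cap P_+\cap P_-\subset\{y\}$, as required.

Now take any one frame over $T$ and cover its compact trace by finitely many of the sets $U_y$. Together with the frames attached to these sets, it forms a finite family of frames whose traces have intersection contained in $T$.

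Fix $y_0\in T$, and consider the polytope of $1$-Lipschitz functions on $T$ that vanish at $y_0$. Each vertex $f$ defines a frame $(T,f)$. Otherwise we could add a small constant of either sign to $f$ on a component of the graph that does not contain $y_0$. The vertices span all functions on $T$ that vanish at $y_0$. Add these finitely many frames to the family, and let $S^*$ be the union of all the underlying sets.

For small $t$, Lemma 5.1 applies to every frame in the family. Let $\xi$ be a convex midpoint. By (b), $\xi-\mu$ is supported in $T$. By (a), it annihilates every vertex of the polytope. It also has total mass zero, so $\xi=\mu$. ∎

*Proof of Theorem B.* Let $\Phi:\mathcal W_1(X)\to\mathcal W_1(Y)$ be an isometry. Let $\alpha,\beta$ be probability measures on a finite set $T\subset X^\circ$, and let $\omega$ be the uniform probability measure on $S^*$. For fixed $0<\lambda<1$, put
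$$\mu_s=(1-\lambda)\big((1-s)\alpha+s\beta\big)+\lambda\omega\qquad(0\le s\le1).$$

Let $0<s<1$. The measure $\Phi^{-1}\big(\frac12\Phi(\mu_{s-t})+\frac12\Phi(\mu_{s+t})\big)$ is a convex midpoint of $\mu_{s-t}$ and $\mu_{s+t}$. By Proposition 5.3,
$$\Phi(\mu_s)=\tfrac12\Phi(\mu_{s-t})+\tfrac12\Phi(\mu_{s+t})\qquad\text{for all sufficiently small }t>0.$$

For a bounded Lipschitz function $\varphi$ on $Y$, the continuous function $s\mapsto\int\varphi\,d\Phi(\mu_s)$ therefore has the local midpoint property. Such a function is affine. Indeed, after subtracting the affine interpolant of its endpoint values, a positive maximum would violate the midpoint property at the leftmost maximiser, and a negative minimum is excluded in the same way.

Hence $\Phi(\mu_s)=(1-s)\Phi(\mu_0)+s\Phi(\mu_1)$. Letting $\lambda\to0$ gives
$$\Phi\big((1-s)\alpha+s\beta\big)=(1-s)\Phi(\alpha)+s\Phi(\beta).$$
Finitely supported measures on $X^\circ$ are dense, so this holds for all $\alpha,\beta\in\mathcal W_1(X)$.

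An affine bijection preserves extreme points, which here are the Dirac masses. Thus $\Phi(\delta_x)=\delta_{\psi(x)}$ for an isometry $\psi:X\to Y$. By affinity, $\Phi=\psi_\#$ on finitely supported measures, and by density everywhere. ∎

## 6. Proof of Theorem C

One implication holds because $G$ embeds isometrically in $\mathcal W_p(G)$.

For the other, let $\Psi:V\to\mathcal W_p(G)$ be an isometric embedding of a finite-dimensional normed space. The maps $\Psi_j(u)=(D_{1/j})_\#\Psi(ju)$ are isometric embeddings, and $e_j=W(\Psi_j(0),\delta_0)$ tends to $0$.

Fix $u\ne0$ and put $r_j=\|u\|+e_j$. Using $\Psi_j(-u)$ as the partner, we see that
$$\Psi_j(u)\in M(\delta_0,\,r_j,\,2e_j/r_j).$$
By Lemma 3.1, the distance from $\Psi_j(u)$ to the compact set of probability measures on $\{N\le3\|u\|\}$ tends to zero. So the sequence $(\Psi_j(u))_j$ is relatively compact. A diagonal argument over a countable dense subset of $V$ gives an isometric embedding $\Psi_\infty:V\to\mathcal W_p(G)$ with $\Psi_\infty(0)=\delta_0$.

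Let $Y,Y'$ be independent random points with laws $\Psi_\infty(u)$ and $\Psi_\infty(-u)$. Then $\|N(Y)\|_p=\|N(Y')\|_p=\|u\|$, and
$$2\|u\|\le\|d(Y,Y')\|_p\le\|N(Y)+N(Y')\|_p\le2\|u\|.$$
Equality holds throughout. Strict convexity of $L^p$ gives $N(Y)=N(Y')=\frac12d(Y,Y')$ almost surely.

By Fubini's theorem, there is a point $x$ such that $N(Y)=N(x)=\frac12d(Y,x)$ almost surely. Since $d$ is non-branching, $Y$ is almost surely constant. Thus $\Psi_\infty$ takes values in the Dirac masses, and it defines an isometric embedding $V\to G$. ∎
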